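\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\title{The second term in the Faber--Krahn problem for periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be a periodic, H\"older continuous field of symmetric positive definite matrices on $\R^d$, $d\ge2$, and let $\Lambda(m)$ be the infimum of the first Dirichlet eigenvalue of $-\dv(a\nabla)$ over the sets of volume $m$. Feldman showed that $m^{2/d}\Lambda(m)$ is within $m^{-1/d}(\log m)^{O(1)}$ of its homogenized value $A_0$, and left open both the optimality of this rate and the form of the next term. We prove that
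\[
m^{2/d}\Lambda(m)=A_0+A_1m^{-1/d}+o(m^{-1/d}).
\]
The coefficient $A_1$ is a negative multiple of the average, over all directions, of the largest offset of a boundary facing that direction. This offset is the value of a concave variational problem on the product of the period cell and a half-line. We have $A_1<0$ unless the medium is a volume-preserving deformation of a homogeneous one, in which case $m^{2/d}\Lambda(m)=A_0$ for every $m$. We also prove a stability inequality with no logarithmic loss. It implies that optimal sets have asymmetry $o(m^{-1/(2d)})$.
\end{abstract}

\section{Introduction}

Let $d\ge2$, let $\Gamma\subset\R^d$ be a lattice, and let $a$ be a $\Gamma$-periodic, H\"older continuous field of symmetric positive definite $d\times d$ matrices. Write $|\xi|_a^2=a\xi\cdot\xi$. For a measurable set $U$ of finite volume put
\[
\lambda(U)=\inf\Big\{\int|\nabla u|_a^2:\ u\in H^1(\R^d),\ u=0\text{ a.e.\ off }U,\ \int u^2=1\Big\}.
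\]
The \emph{Faber--Krahn problem} for the medium $a$ asks for
\[
\Lambda(m)=\inf\{\lambda(U):|U|=m\}
\]
and for the sets that nearly attain it. All results below also hold for open or quasi-open sets and the space $H^1_0(U)$, because that convention can only increase $\lambda(U)$ and our test functions lie in $H^1_0$ of open sets.

On large scales $a$ acts like its homogenized matrix $\bar a$. The substitution $x=\bar a^{1/2}x'$ preserves eigenvalues and multiplies volumes by a constant, so \emph{we assume throughout that $\bar a$ is the identity}. Let $B$ be the unit ball and $j^2$ the first Dirichlet eigenvalue of the Laplacian on $B$. Let $R$ be the radius of a ball of volume $m$. The \emph{asymmetry} of a set $U$ of volume $m$ is $\cA(U)=\inf_x|U\triangle B_R(x)|/m$.

In a homogeneous medium $\Lambda(m)=j^2/R^2$, and the sharp stability inequality is due to Brasco, De Philippis and Velichkov~\cite{BDV}. For periodic Lipschitz $a$, Feldman~\cite{Feldman} used large-scale regularity of free boundaries to prove
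\[
\bigl|m^{2/d}\Lambda(m)-A_0\bigr|\le C_sm^{-1/d}(\log m)^s\qquad(s>d+4,\ m\ge2),
\]
where $A_0=j^2|B|^{2/d}$. He also proved that optimal sets have asymmetry at most $m^{-1/(2d)}$ times a power of $\log m$. The exponent $1/(2d)$ appears again in the estimate of Cicalese, Kreutz, Leonardi and Morselli~\cite{CKLM} for the graph $\mathbb Z^d$. Feldman proposed an expansion $A_0+A_1m^{-1/d}+\cdots$, but gave no prediction for $A_1$. He pointed out that the error might be of higher order than $m^{-1/d}$, and that true minimizers might approach the ball faster than his bound shows. First-order corrections are known for certain \emph{fixed} domains~\cite{MV,Prange}. They do not apply here, since an optimal boundary adapts itself to the medium at the scale of the period. Our main theorem establishes the second term and improves the convergence of the sets.

\begin{thm}\label{thm:all}
Let $\bar\beta\ge0$ be the number defined in~\eqref{eq:beta} below.
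\begin{enumerate}
\item As $m\to\infty$,
\[
\Lambda(m)=\frac{j^2}{R^2}\Bigl(1-\frac{2\bar\beta}{R}+o\Bigl(\frac1R\Bigr)\Bigr).
\]
That is, $m^{2/d}\Lambda(m)=A_0+A_1m^{-1/d}+o(m^{-1/d})$ with $A_1=-2j^2|B|^{3/d}\bar\beta$.
\item There is a constant $C$ such that, uniformly over the measurable sets $U$ of volume $m$,
\[
\cA(U)^2\le CR^2\bigl(\lambda(U)-\Lambda(m)\bigr)+o(1/R).
\]
In particular, $\lambda(U)=\Lambda(m)+o(R^{-3})$ implies $\cA(U)=o(m^{-1/(2d)})$.
\end{enumerate}
\end{thm}

Part~(1) says that the best sets behave like a ball of radius $R+\bar\beta$. The mechanism is taken from O's Faber--Krahn theorem for distance graphs on the integers~\cite{O}. There a long set has an effective length, equal to its size plus an \emph{offset} for each end, and the offset is the constant term of the harmonic function of linear growth on that end. By comparing an end with its own translates, O shows that the half-line has the largest offset among ends of the same size. In a periodic medium there is an end for every direction, and half-spaces need not be optimal. What survives is the property that characterizes half-lines among the ends of $\mathbb Z$: they are comparable, under inclusion, with all their translates.

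We parametrize such ends as follows. Let $\T=\R^d/\Gamma$ and let $\av{\cdot}$ denote the mean over $\T$. For $p\in\R^d$ let $\chi_p$ be the \emph{corrector}, the periodic function of mean zero with $\dv(a(p+\nabla\chi_p))=0$. For $|p|=1$, a \emph{profile in direction $p$} is a Lipschitz function $N(y,t)$ on $\T\times[0,\infty)$ such that $N_t=\partial_tN$ has a positive lower bound and $N-t+\chi_p$ is constant for all large $t$. A profile defines functions $u_s\ge0$, $s\in\R$, by the equation
\[
N(x,u_s(x))=p\cdot x+s,
\]
with $u_s(x)=0$ where there is no solution. They increase with $s$, and $u_s(x+k)=u_{s+p\cdot k}(x)$ for $k\in\Gamma$. So each end $\{u_s>0\}$ is comparable with all its lattice translates. Writing $\nabla$ for the gradient in $y$, we define
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta_p(N)=\int_0^\infty\av{2-N_t-\frac{|p-\nabla N|_a^2}{N_t}}dt,\\
\beta(p)=\sup_N\beta_p(N),\qquad \bar\beta=\frac1{|\partial B|}\int_{\partial B}\beta .
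\end{gathered}
\end{equation}
To see why we call $\beta_p(N)$ an offset, add a constant to $N$ so that $\av{N(\cdot,0)}=0$. The ends then have, on average, the volume of the half-spaces $\{p\cdot x+s>0\}$. Far from the boundary $u_s=p\cdot x+s+\chi_p+c$ for a constant $c$. The number $\beta_p(N)$ is $c$ minus the excess Dirichlet energy $\int_0^\infty(\av{|p-\nabla N|_a^2/N_t}-1)\,dt$.

\begin{thm}\label{thm:offset}
\begin{enumerate}
\item The function $\beta$ is bounded, nonnegative and lower semicontinuous. It vanishes at $p$ if and only if $|p+\nabla\chi_p|_a\equiv1$.
\item We have $\bar\beta=0$ if and only if $a=(D\Psi^\top D\Psi)^{-1}$ for a volume-preserving $C^1$ diffeomorphism $\Psi$ of $\R^d$ with $\Psi(x)-x$ periodic. In that case $\Lambda(m)=j^2/R^2$ for every $m$.
\end{enumerate}
\end{thm}

Thus the rate $m^{-1/d}$ is exact whenever there is any error at all. This is the case, for example, whenever $\det a$ is not constant.

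The central step is to show that no boundary, however rough, does better than the profiles (Proposition~\ref{prop:sort}). We count the lattice translates of a point at which a competitor exceeds a given level. This amounts to sorting the translates of the competitor, and by Jensen's inequality it does not increase the energy. The step is possible because an integration by parts first makes the energy density nonnegative (Lemma~\ref{lem:identity}). No regularity theory for free boundaries is used.

Ordering under translations is the Birkhoff property of Aubry--Mather theory. It was used for variational problems by Moser~\cite{Moser}, for minimal surfaces by Caffarelli and de la Llave~\cite{CL}, and for Bernoulli problems by Valdinoci~\cite{Val}. Chambolle and Thouroude~\cite{CT} gave a convex cell formula for periodic perimeters, and the device of gaining convexity by treating the level $t$ as a variable is familiar from the calibration method~\cite{ABD}.

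Section~\ref{sec:def} sets up the energy identity and two facts about the ball. In Section~\ref{sec:main} we compare ends, construct nearly optimal sets and prove the matching lower bound. Section~\ref{sec:remarks} lists what remains open.

\section{Definitions and Tools}\label{sec:def}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, $\Gamma$ and $a$. The correctors are linear in $p$, and they are of class $C^{1,\alpha}$ by Schauder theory~\cite[Chapter~8]{GT}. Put
\[
q_p=p+\nabla\chi_p,\qquad b_p=|q_p|_a^2 .
\]
Since $\bar a$ is the identity, $\av{aq_p}=p$ and $\av{b_p}=|p|^2$. Solving Poisson's equation on $\T$ gives periodic $C^1$ vector fields $G_p=\sum_{i,k}p_ip_kG_{ik}$ and $H_{ik}$ of mean zero with
\[
\dv G_p=|p|^2-b_p,\qquad \dv H_{ik}=(aq_{e_i}-e_i)\cdot e_k .
\]

We rescale by $\eps=1/R$ and put $\lambda_\eps(U)=R^2\lambda(RU)$ for $|U|=|B|$. From now on, \emph{periodic functions that appear in an expression in $x\in\R^d$ are evaluated at $x/\eps$}. For instance, if $Y$ is a vector field, then $q_Y$ means $q_{Y(x)}(x/\eps)$. We often use that $\int fg_\eps\to\av f\int g$ when $f$ is continuous and periodic and $g_\eps\to g$ in $L^1$. Since $aq_p$ is divergence free,
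\begin{equation}\label{eq:flux}
\int aq_Y\cdot\nabla f=-\sum_i\int f\,aq_{e_i}\cdot\nabla Y_i
\end{equation}
for bounded Lipschitz $Y$ and $f\in W^{1,1}(\R^d)$.

Let $\phi$ be the radial function that is positive in $B$, has $\phi=0$ and $\partial_r\phi=-1$ on $\partial B$, and solves $-\Delta\phi=j^2\phi_+$ in $\R^d$. So $\phi_+$ is the first eigenfunction of the ball. The field $X=\nabla\phi$ is odd, it is bounded together with its first and second weak derivatives, and $X=-x/|x|^d$ outside $B$. The divergence theorem and Rellich's identity give
\begin{equation}\label{eq:rellich}
j^2\int\phi_+=|\partial B|,\qquad j^2\int\phi_+^2=\int_B|X|^2=\tfrac12|\partial B| .
\end{equation}
Put $\hat x=x/|x|$ and $\varrho(x)=\min(1,\bigl||x|-1\bigr|)$. Then $|\phi|\ge c\varrho$ and $\phi_+\le C\varrho$. Since $\partial_r^2\phi=d-1$ on $\partial B$, near $\partial B$ we have
\begin{equation}\label{eq:slope}
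1-|X|^2=2(d-1)(|x|-1)+O(\varrho^2).
\end{equation}
Fix $r_0<1$ such that, for $|x|\ge r_0$, the function $1-|X|^2$ has the sign of $|x|-1$ and modulus at least $c\varrho$. The corrected eigenfunction $\Phi=\phi+\eps\chi_X$ satisfies $\nabla\Phi=q_X+O(\eps)$.

Fix $K$ so large that $|G_p\cdot\xi|\le\frac K2(|\xi|_a^2+1)$ for all $\xi\in\R^d$ and $|p|\le\sup|X|$. For such $p$, and for $y\in\T$ and $t\ge0$, define
\[
P(y,t,p,\xi)=e^{-t/K}\Bigl(|\xi|_a^2+1-\frac{G_p\cdot\xi}K\Bigr)+\bigl(1-e^{-t/K}\bigr)|\xi-q_p|_a^2 ,
\]
with $a$, $G_p$ and $q_p$ evaluated at $y$. This function is convex in $\xi$, and
\begin{equation}\label{eq:Pbounds}
c\bigl(e^{-t/K}(1+|\xi|^2)+|\xi-q_p|^2\bigr)\le P\le C\bigl(e^{-t/K}+|\xi-q_p|^2\bigr).
\end{equation}
For $|p|=1$, $0<T\le\infty$ and a Lipschitz function $N$ with $\inf N_t>0$, put
\[
E_p^T(N)=\int_0^T\av{N_t\,P\Bigl(y,t,p,\frac{p-\nabla N}{N_t}\Bigr)}dt\ \ge0 .
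\]
Neither $E_p^T$ nor $\beta_p$ changes when a constant is added to $N$.

\begin{lem}\label{lem:profile}
Let $N=t-\chi_p+\psi$ be a profile, normalized so that $\psi=0$ for large $t$. Then
\begin{align}
\beta_p(N)&=\av{(1-b_p)\psi(\cdot,0)}-\int_0^\infty\av{\frac{|\nabla\psi+\psi_tq_p|_a^2}{1+\psi_t}}dt,\label{eq:square}\\
E_p^\infty(N)&=2K-\beta_p(N)-\av{b_p\chi_p}.\label{eq:Ebeta}
\end{align}
The right side of~\eqref{eq:square} is continuous in $p$ and concave in $\psi$, and the supremum defining $\beta(p)$ may be taken over smooth $\psi$.
\end{lem}

\begin{proof}
Write $\mu=N_t$ and $\xi=p-\nabla N$. Since $\av{aq_p\cdot\xi}=1$,
\[
\av{|\xi-\mu q_p|_a^2/\mu}=\av{|\xi|_a^2/\mu+\mu-2}+\av{\mu(b_p-1)}.
\]
Here $\xi-\mu q_p=-(\nabla\psi+\psi_tq_p)$ and $\av{\mu(b_p-1)}=\av{\psi_t(b_p-1)}$. Integration in $t$ gives~\eqref{eq:square}. Next put $\vartheta(t)=1-e^{-t/K}$. Since $\av{G_p\cdot\xi}=\av{(1-b_p)N}$,
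\[
\av{\mu P(y,t,p,\xi/\mu)}=\av{|\xi|_a^2/\mu+\mu-2}+2e^{-t/K}-\frac{d}{dt}\bigl(\vartheta\av{(1-b_p)N}\bigr).
\]
For large $t$ we have $\av{(1-b_p)N}=\av{b_p\chi_p}$, and~\eqref{eq:Ebeta} follows.

Continuity in $p$ is clear, and concavity follows from the convexity of $(\xi,\mu)\mapsto|\xi|_a^2/\mu$. Finally, mollify $\psi$ using only later values of $t$. This preserves the lower bound on $1+\psi_t$, and the derivatives converge boundedly almost everywhere, so~\eqref{eq:square} converges.
\end{proof}

For a nonnegative $u\in H^1(\R^d)$ such that $\Omega=\{u>0\}$ has finite volume, put
\begin{gather*}
\cF=\int|\nabla u|_a^2-j^2\int u^2+|\Omega|-|B|,\qquad \theta=1-e^{-u/(K\eps)},\\
\cP=P(x/\eps,u/\eps,X,\nabla u)\,\one_\Omega,\qquad I=\int(\theta-\one_B)(1-|X|^2).
\end{gather*}
The function $\theta$ is a smoothed indicator of $\Omega$. By~\eqref{eq:Pbounds},
\begin{equation}\label{eq:control}
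(\one_\Omega-\theta)+\eps|\nabla\theta|+|\nabla u-q_X|^2\one_\Omega\le C\cP .
\end{equation}

\begin{lem}\label{lem:identity}
Let $\eps\to0$, and let $u=u_\eps$ be as above, with $\|u\|_{H^1}$ and $|\Omega|$ bounded. Then
\begin{equation}\label{eq:identity}
\cF=\int\cP+I-j^2\int(u-\phi_+)^2-2K|\partial B|\,\eps+\cR
\end{equation}
with $\cR=O(\eps)$. If moreover $\int\cP\to0$, $\theta\to\one_B$ in $L^1$ and $u\to\phi_+$ in $L^2$, then $\cR=o(\eps)$.
\end{lem}

\begin{proof}
Put $v=u-K\eps\theta$, so that $0\le v\le u$ and $\nabla v=\theta\nabla u$. Pointwise,
\[
|\nabla u|_a^2+\one_\Omega=(1-\theta)(|\nabla u|_a^2+\one_\Omega)+\theta|\nabla u-q_X|_a^2+\theta(1-b_X)+2aq_X\cdot\nabla v .
\]
We integrate the last two terms by parts, summing over repeated indices. Since $\eps\nabla\theta=(1-\theta)\nabla u/K$,
\[
\int\theta(1-b_X)=\int\theta(1-|X|^2)-\int(1-\theta)\frac{G_X\cdot\nabla u}K-\eps\int\theta\,G_{ik}\cdot\nabla(X_iX_k).
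\]
By~\eqref{eq:flux} and $\dv X=-j^2\phi_+$,
\[
\int aq_X\cdot\nabla v=j^2\int\phi_+v+\eps\int H_{ik}\cdot\nabla(v\,\partial_kX_i).
\]
Now use $2\phi_+u-u^2=\phi_+^2-(u-\phi_+)^2$ and~\eqref{eq:rellich}. We obtain~\eqref{eq:identity} with
\begin{align*}
\frac\cR\eps={}&-\int\theta\,G_{ik}\cdot\nabla(X_iX_k)+2\int v\,H_{ik}\cdot\nabla\partial_kX_i\\
&+2\int\partial_kX_i\,H_{ik}\cdot\theta\nabla u+2Kj^2\int\phi_+(1-\theta).
\end{align*}
All four integrals are bounded. Under the additional hypotheses the last one tends to zero. So do the first two, because $G_{ik}$ and $H_{ik}$ have mean zero while $\theta$ and $v$ converge in $L^1$. By~\eqref{eq:control}, $\theta\nabla u-q_X\one_B\to0$ in $L^1$. Hence the third integral tends to $\av{H_{ik}\cdot q_{e_l}}\int_BX_l\,\partial_kX_i$, which is zero because $X_l\,\partial_kX_i$ is odd.
\end{proof}

The next lemma is the classical positivity of the second variation at the ball, in the form we need. For $w\in H^1(B)$ put
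\[
\cQ(w)=\int_B\bigl(|\nabla w|^2-j^2w^2\bigr)+(d-1)\int_{\partial B}w^2 .
\]

\begin{lem}\label{lem:hessian}
If $w$ is orthogonal in $L^2(B)$ to $\phi,\partial_1\phi,\dots,\partial_d\phi$, then $\cQ(w)\ge c\|w\|_{H^1(B)}^2$.
\end{lem}

\begin{proof}
By the compactness of $H^1(B)\subset L^2(B)$, it suffices to show that $\cQ(w)>0$ when $w\ne0$. We may treat each degree of spherical harmonics separately.

The functions $\partial_i\phi$ satisfy $-\Delta w=j^2w$ in $B$ and $\partial_rw+(d-1)w=0$ on $\partial B$. Their radial factor has no zero in $(0,1]$, so they span the lowest eigenspace of this Robin problem in degree one. Hence in degree one $\cQ$ is nonnegative, and it is positive on their orthogonal complement. In higher degrees the angular energy is strictly larger, so $\cQ$ is positive there.

In degree zero consider $z=\frac d2\phi+x\cdot\nabla\phi$. It is orthogonal to $\phi$ and satisfies $-\Delta z-j^2z=2j^2\phi$ in $B$. On $\partial B$ we have $z=-1$ and $\partial_rz=\frac d2-2$. Thus $\cQ(z)=(1+\frac d2)|\partial B|$. A radial $w\perp\phi$ can be written as $w'+sz$ with $w'\in H^1_0(B)$ and $w'\perp\phi$. The cross term is a multiple of $\int\phi w'=0$, so $\cQ(w)=\cQ(w')+s^2\cQ(z)$. This is positive unless $w=0$.
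\end{proof}

For the last tool we quote two results. The first is the Faber--Krahn inequality with its equality case, which follows from the P\'olya--Szeg\H o inequality and~\cite{BZ}: if $f\in H^1(\R^d)$ and $|\{f\ne0\}|\le|B|$, then $\int|\nabla f|^2\ge j^2\int f^2$, with equality only for multiples of translates of $\phi_+$. The second is Lieb's lemma~\cite{Lieb}: if $f_n$ is bounded in $H^1(\R^d)$ and $|\{|f_n|>s\}|\ge s$ for some $s>0$ and all $n$, then a subsequence of translates of $f_n$ has a nonzero weak limit.

\begin{lem}\label{lem:compact}
Let $\eps\to0$, $|U_\eps|=|B|$ and $\limsup\lambda_\eps(U_\eps)\le j^2$. After translating $U_\eps$ by an element of $\eps\Gamma$, there is a minimizer $u\ge0$ of the Rayleigh quotient on $U_\eps$ such that
\[
u\to\phi_+\text{ in }L^2(\R^d),\qquad\int(u-\phi_+)\phi_+=0,\qquad\int(u-\phi_+)\nabla\phi_+=O(\eps).
\]
\end{lem}

\begin{proof}
A minimizer $u\ge0$ exists because $U_\eps$ has finite volume. Normalize it by $\|u\|_2=\|\phi_+\|_2$. Comparing $u$ with $(u-s\zeta)_+$ as $s\downarrow0$ gives
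\begin{equation}\label{eq:sub}
\int a\nabla u\cdot\nabla\zeta\le\lambda_\eps(U_\eps)\int u\zeta
\end{equation}
for all Lipschitz $\zeta\ge0$ with compact support. The functions $u$ are bounded in $H^1$, hence in some $L^l$ with $l>2$, and they vanish off sets of volume $|B|$. So Lieb's lemma applies. Along a subsequence, and after translations in $\eps\Gamma$, we get $u\to u_0\ne0$ weakly in $H^1$, in $L^2_{\rm loc}$ and almost everywhere. In particular $|\{u_0>0\}|\le|B|$.

Let $0\le\zeta\in C_c^\infty$, and let $\zeta'\ge0$ be a cutoff equal to $1$ on the support of $\zeta$. The function $\zeta+\eps\chi_{\nabla\zeta}+C_\zeta\eps\zeta'$ is nonnegative for a suitable constant $C_\zeta$, and its gradient is $q_{\nabla\zeta}+O(\eps)$. Using it in~\eqref{eq:sub} and applying~\eqref{eq:flux}, we find $-\Delta u_0\le j^2u_0$. Testing with $u_0$ shows that $u_0$ gives equality in the Faber--Krahn inequality. Hence $u_0$ is a multiple of $\phi_+(\cdot-x_1)$ for some $x_1$. It follows that $|U_\eps\setminus B_1(x_1)|\to0$. By the $L^l$ bound, $u\to u_0$ in $L^2(\R^d)$, and the multiple is $1$.

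This applies to every subsequence, so $\min_{x_0}\|u-\phi_+(\cdot-x_0)\|_2\to0$. At a minimizing point $x_0$ we have $\int\phi_+(\cdot-x_0)\nabla u=0$. Translate by an element of $\eps\Gamma$ so that $x_0=O(\eps)$. Then $\int u\nabla\phi_+=O(\eps)$, while $\int\phi_+\nabla\phi_+=0$. Finally, multiply $u$ by a factor tending to $1$ to get $\int u\phi_+=\int\phi_+^2$.
\end{proof}

\section{Main Results}\label{sec:main}

We begin with the offsets, and then prove the upper and the lower bound in Theorem~\ref{thm:all}.

\subsection{The comparison of ends}\label{sec:ends}

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
(1) Taking $\psi=0$ in~\eqref{eq:square} gives $\beta\ge0$, and~\eqref{eq:Ebeta} gives $\beta\le C$. By Lemma~\ref{lem:profile}, $\beta$ is a supremum of continuous functions of $p$, so it is lower semicontinuous. If $b_p\equiv1$, then~\eqref{eq:square} is never positive. Otherwise choose a smooth $\psi$ of compact support with $\av{(1-b_p)\psi(\cdot,0)}>0$. Replacing $\psi$ by $s\psi$ with $s>0$ small makes~\eqref{eq:square} positive.

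(2) Suppose $\bar\beta=0$. By~(1) and continuity, $b_p\equiv|p|^2$ for every $p$. So the map $\Psi$ with components $x_i+\chi_{e_i}(x)$, in the unscaled variables, satisfies $D\Psi\,a\,D\Psi^\top=\mathrm{Id}$. It is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. With $J=|\det D(\Psi^{-1})|$,
\[
\int a\nabla(f\circ\Psi)\cdot\nabla(g\circ\Psi)=\int J\,\nabla f\cdot\nabla g .
\]
Take for $f$ a coordinate function and $g\in C_c^1$. The left side vanishes, so $J$ is constant. Since $\Psi(x)-x$ is bounded, $J=1$.

Conversely, let $\Psi$ be as in the statement. Then the displayed identity holds with $J=1$. So the components of $\Psi$ are $a$-harmonic, and they equal $x_i+\chi_{e_i}$ up to constants. This gives $b_p\equiv|p|^2$ and $\bar\beta=0$. The same identity shows that $\lambda(U)$ is the first eigenvalue of the Laplacian on $\Psi(U)$, and therefore $\Lambda(m)=j^2/R^2$.
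\end{proof}

Let $\tau(p)$ be the infimum of $E_p^\infty$ over the profiles in direction $p$. By~\eqref{eq:Ebeta}, $\tau$ is bounded. Since $\av{b_p\chi_p}$ is odd in $p$,
\begin{equation}\label{eq:tau}
\int_{\partial B}\tau=(2K-\bar\beta)|\partial B| .
\end{equation}
We first show that the condition at $t=\infty$ in the definition of a profile costs nothing.

\begin{lem}\label{lem:extend}
There is a function $\gamma(T)$, tending to $0$ as $T\to\infty$, such that
\[
\tau(p)\le E_p^T(N)+\gamma(T)
\]
for every unit vector $p$ and every Lipschitz $N$ on $\T\times[0,T]$ with $\inf N_t>0$.
\end{lem}

\begin{proof}
We may assume $E_p^T(N)\le\sup\tau$. Fix $t_1\ge1$ and let $T\ge\max(2t_1,8)$. By~\eqref{eq:Pbounds},
\[
\int_0^{t_1}\av{N_t+|p-\nabla N|}dt\le Ce^{t_1/K}.
\]
Put $\psi=N-t+\chi_p$. By Poincar\'e's inequality we can add a constant to $N$ so that $\int_0^{t_1}\av{|\psi|}dt\le C(t_1)$. Let $\sigma(t)=T^{1/3}(1-t/T)$, and define
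\[
\tilde\psi=\max(-\sigma,\min(\psi,\sigma))\quad\text{for }t\le T,\qquad\tilde\psi=0\quad\text{for }t\ge T .
\]
Then $\tilde N=t-\chi_p+\tilde\psi$ is a profile.

For $t<T$, the integrands of $E_p^\infty(\tilde N)$ and $E_p^T(N)$ agree almost everywhere on $\{|\psi|\le\sigma\}$. On $\{|\psi|>\sigma\}$ we have $\tilde N_t=1\pm T^{-2/3}$ and $p-\nabla\tilde N=q_p$, so the integrand for $\tilde N$ is at most $C(e^{-t/K}+T^{-4/3})$. For $t>T$ it is at most $Ce^{-t/K}$. The part of $\{|\psi|>\sigma\}$ with $t\le t_1$ has measure at most $2C(t_1)T^{-1/3}$. Since $P\ge0$, we conclude that
\[
E_p^\infty(\tilde N)\le E_p^T(N)+C'(t_1)T^{-1/3}+Ce^{-t_1/K}.
\]
Let $T\to\infty$ and then $t_1\to\infty$.
\end{proof}

The following proposition plays the role of the half-line comparison in~\cite{O}.

\begin{prop}\label{prop:sort}
Let $\eps\to0$, and let $u=u_\eps\ge0$ be functions in $H^1(\R^d)$ with $\int\cP\to0$ and $\theta\to\one_B$ in $L^1$. Then for every $r<1$,
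\[
\liminf\frac1\eps\int_{|x|>r}\cP\ \ge\ (2K-\bar\beta)|\partial B| .
\]
\end{prop}

\begin{proof}
Fix a large $T$ and a small $\eta\in(0,1-r)$. We use four smooth nonnegative auxiliary functions.
\begin{itemize}
\item $\zeta_1$ is supported in $(1-\eta,1+\eta)$, and $\zeta_1\le1=\zeta_1(1)$.
\item $\zeta_2$ is such that, for $x,\omega\in\partial B$, the kernel $\zeta_2(x\cdot\omega)$ vanishes when $|x-\omega|\ge\eta$ and has integral $1$ in each variable.
\item $\rho$ is a function on $\T$ of mean $1$, supported within distance $\eta$ of $0$.
\item $S$ is nondecreasing on $\R$, with $S=0$ on $(-\infty,0]$ and $S=1$ on $[\eta,\infty)$.
\end{itemize}
Fix $\omega\in\partial B$, and put $p=-\omega$ and $\zeta_\omega(x)=\zeta_1(|x|)\zeta_2(\hat x\cdot\omega)$. By the divergence theorem and symmetry, $\int_B\nabla\zeta_\omega=A\omega$, where $A\in[1-\eta,1]$ does not depend on $\omega$. For $(y,t)\in\T\times[0,T]$ define
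\[
N(y,t)=-\frac1{A\eps}\int\zeta_\omega(x)\,\rho(y-x/\eps)\,S\bigl(u(x)/\eps-t\bigr)\,dx .
\]
Up to normalization, $-N$ is a smoothed count of the points of $\eps(y+\Gamma)$ near $\omega$ at which $u>\eps t$. Let $\nu_{y,t}$ be the nonnegative measure on $\Omega$ given by
\[
d\nu_{y,t}=\frac1{A\eps}\,\zeta_\omega(x)\,\rho(y-x/\eps)\,S'\bigl(u(x)/\eps-t\bigr)\,dx .
\]
Differentiation and an integration by parts in $x$ give
\[
N_t=\int d\nu_{y,t},\qquad p-\nabla N=\int\nabla u\,d\nu_{y,t}+e(y,t),
\]
where
\[
e(y,t)=p+\frac1A\int\rho(y-x/\eps)\,S(u/\eps-t)\,\nabla\zeta_\omega\,dx .
\]
The hypotheses and~\eqref{eq:control} imply that $S(u/\eps-t)\to\one_B$ in $L^1$, uniformly for $t\in[0,T]$. Hence $e\to p+\omega=0$ uniformly on $\T\times[0,T]$.

Put $s=\eps+\sup|e|$ and $N'=N+st$, so that $N'_t\ge s>0$. The vector $(p-\nabla N')/N'_t$ is a weighted mean of the vectors $\nabla u(x)$, with weights $d\nu_{y,t}$, and of the vector $e/s$, with weight $s$. Since $|e/s|\le1$, Jensen's inequality gives
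\[
N'_t\,P\Bigl(y,t,p,\frac{p-\nabla N'}{N'_t}\Bigr)\le\int P(y,t,p,\nabla u)\,d\nu_{y,t}+Cs .
\]
For $\nu_{y,t}$-almost every $x$, the triples $(y,t,p)$ and $(x/\eps,u/\eps,X)$ are within $C\eta$ of each other. The function $P$ is a quadratic polynomial in $\xi$ with continuous coefficients, and $P\ge c(T)(1+|\xi|^2)$ for $t\le T+1$. Therefore $P(y,t,p,\nabla u)\le(1+\varpi)\cP(x)$, where $\varpi$ depends only on $T$ and $\eta$ and tends to $0$ with $\eta$. Averaging in $y$ and integrating in $t$,
\[
E_p^T(N')\le\frac{1+\varpi}{A\eps}\int\zeta_\omega\cP+CsT .
\]
Since $s\to0$, Lemma~\ref{lem:extend} yields
\[
\liminf\frac1\eps\int\zeta_\omega\cP\ge\frac A{1+\varpi}\bigl(\tau(-\omega)-\gamma(T)\bigr).
\]
Integrate over $\omega$, using Fatou's lemma and $\int_{\partial B}\zeta_\omega\,d\omega\le\one_{\{|x|>r\}}$. Then let $\eta\to0$ and $T\to\infty$, and apply~\eqref{eq:tau}.
\end{proof}

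\subsection{Sets with nearly optimal ends}\label{sec:upper}

We now place a nearly optimal profile at every point of the sphere.

\begin{prop}\label{prop:upper}
As $\eps\to0$, we have $\inf_{|U|=|B|}\lambda_\eps(U)\le j^2(1-2\bar\beta\eps)+o(\eps)$.
\end{prop}

\begin{proof}
Fix $\eta>0$. By Lemma~\ref{lem:profile} and the Lindel\"of property, there are smooth functions $\psi^1=0,\psi^2,\dots$, each vanishing for large $t$ and satisfying $\psi^i_t>-1$, such that $\beta(p)=\sup_i\beta_p(t-\chi_p+\psi^i)$ for all $p$. By monotone convergence, the maximum over $i\le n$ has mean at least $\bar\beta-\eta$ for some $n$. The open sets on which the $i$th term is within $\eta$ of this maximum cover $\partial B$. Take a smooth partition of unity $(\kappa_i)$ subordinate to them, and put
\[
\psi_p=\sum_{i\le n}\kappa_i(p)\psi^i,\qquad N_p=t-\chi_p+\psi_p .
\]
By concavity, $\beta_p(N_p)$ has mean at least $\bar\beta-2\eta$. So by~\eqref{eq:Ebeta},
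\begin{equation}\label{eq:select}
\int_{\partial B}E_p^\infty(N_p)\,dp\le(2K-\bar\beta+2\eta)|\partial B| .
\end{equation}
Choose $s\in\R$ with $\int_{\partial B}\bigl(s-\av{N_p(\cdot,0)}\bigr)dp=-\eta$. In the rest of this proof, constants may depend on these choices.

For $x\ne0$ put $p=-\hat x$ and $y=x/\eps$. Define $u(x)=\eps t$, where $t\ge0$ solves
\begin{equation}\label{eq:ansatz}
t+\psi_p(y,t)=\Phi(x)/\eps+s,
\end{equation}
and $u(x)=0$ if there is no solution. Then $u=\Phi+\eps s$ for $|x|\le1-C\eps$, and $u=0$ for $|x|\ge1+C\eps$. The function $u$ is Lipschitz, uniformly in $\eps$, and $|u-\phi_+|\le C\eps$. It follows that $|\theta-\one_B|\le Ce^{-c\varrho/\eps}\one_{B_2}$, and hence
\[
I=O(\eps^2),\qquad\int(u-\phi_+)^2=O(\eps^2).
\]

Write $|x|=1-\eps z$, and fix a large $L$. For $z>L$ we have $\nabla u=q_X+O(\eps)$, so this region contributes at most $C(\eps e^{-cL}+\eps^2)$ to $\int\cP$. For $|z|\le L$ we have $X=p+O(\eps)$ and $\phi/\eps=z+O(\eps)$. In this layer, equation~\eqref{eq:ansatz} and its derivative show that $\Omega$ is given by $z+s>N_p(y,0)+O(\eps)$, and that on $\Omega$
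\[
N_p(y,u/\eps)=z+s+O(\eps),\qquad\nabla u=\frac{p-\nabla N_p}{\partial_tN_p}(y,u/\eps)+O(\eps).
\]

The image of the measure $\eps^{-1}dx$ on $\{|z|\le L\}$ under $x\mapsto(p,y,z)$ converges weakly to $dp\,dy\,dz$, where $dy$ is the probability Haar measure on $\T$. To check this, it suffices to test against products in which the factor depending on $y$ is a character $e^{ik\cdot y}$. For $k\ne0$ and continuous $h$, the integral $\int_{\partial B}h(\omega)e^{i(1/\eps-z)k\cdot\omega}d\omega$ tends to zero by the Riemann--Lebesgue lemma, because $d\ge2$.

Both $\one_\Omega$ and $\cP$ are bounded. Outside any neighborhood of the null set $\{z+s=N_p(y,0)\}$, they are within $o(1)$ of continuous functions of $(p,y,z)$. So we may pass to the limit. Substituting $dz=\partial_tN_p\,dt$ and letting $L\to\infty$, we get
\[
\frac1\eps\int\cP\to\int_{\partial B}E_p^\infty(N_p)\,dp,\qquad\frac{|\Omega|-|B|}\eps\to-\eta .
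\]
Lemma~\ref{lem:identity} and~\eqref{eq:select} now give
\[
\int|\nabla u|_a^2-j^2\int u^2=\cF+|B|-|\Omega|\le-\eps(\bar\beta-2\eta)|\partial B|+\eta\eps+o(\eps).
\]
By~\eqref{eq:rellich}, $\int u^2\to|\partial B|/(2j^2)$. The open set $\Omega$ has volume less than $|B|$, so it lies in an open set of volume $|B|$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Deviations from the ball}\label{sec:lower}

The only negative quadratic term in~\eqref{eq:identity} is $-j^2\int(u-\phi_+)^2$. We show that it is outweighed by $I$ together with the part of $\int\cP$ that lies away from the sphere. The part near the sphere is then free for Proposition~\ref{prop:sort}.

\begin{prop}\label{prop:lower}
There is $c_1>0$ with the following property. If $\eps\to0$ along a sequence, $|U_\eps|=|B|$ and $\limsup\lambda_\eps(U_\eps)\le j^2$, then
\[
\lambda_\eps(U_\eps)\ge j^2(1-2\bar\beta\eps)+c_1\cA(U_\eps)^2-o(\eps).
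\]
\end{prop}

\begin{proof}
We choose $c_1$ small in the course of the proof, and the constants $c$ and $C$ do not depend on it. Suppose that for some $\eta>0$, along a subsequence,
\[
\lambda_\eps(U_\eps)\le j^2(1-2\bar\beta\eps)+c_1\cA(U_\eps)^2-\eta\eps .
\]
We pass to further subsequences without comment. Take $u$ from Lemma~\ref{lem:compact}, and put
\[
\delta^2=\eps+\int(u-\phi_+)^2,\qquad Z=\int|\theta-\one_B|\varrho .
\]
Then $\delta\to0$. If $|f|\le1$, then $\int|f|\le Cs+s^{-1}\int|f|\varrho$ for $0<s\le1$. Thus $\int|\theta-\one_B|\le CZ^{1/2}$. Since $\theta\le\one_{U_\eps}$ and $|U_\eps|=|B|$, it follows that $\cA(U_\eps)^2\le CZ$. We also have $\cF\le(\lambda_\eps(U_\eps)-j^2)\int u^2$ and $\int u^2\to|\partial B|/(2j^2)$. So Lemma~\ref{lem:identity} gives, for some $\eta'>0$ and all small $\eps$,
\begin{equation}\label{eq:master}
\int\cP+I-j^2\int(u-\phi_+)^2\le(2K-\bar\beta)|\partial B|\,\eps+Cc_1Z-\eta'\eps-\cR .
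\end{equation}

\emph{Claim 1.} If $c_1$ is small, then $\int\cP+Z\le C\delta^2$ and $\cR=o(\eps)$.

Let $r<1$. On $B_r$ either $|u-\phi_+|\ge c(r)$ or $1-\theta\le e^{-c(r)/\eps}$. Hence
\begin{equation}\label{eq:holes}
\int_{B_r}(1-\theta)\le\bigl|\{|u-\phi_+|\ge c(r)\}\bigr|+Ce^{-c(r)/\eps}\le C(r)\delta^2 .
\end{equation}
Outside $B_{r_0}$ the integrand of $I$ equals $|\theta-\one_B|\,\bigl|1-|X|^2\bigr|$. Therefore
\begin{equation}\label{eq:IZ}
I\ge cZ-C\int_{B_{r_0}}(1-\theta).
\end{equation}
Insert these bounds and $\cR=O(\eps)$ into~\eqref{eq:master}, and absorb the term $Cc_1Z$. This gives the first assertion. The second then follows from Lemma~\ref{lem:identity}.

Next put $B'=\{\Phi>0\}$, which differs from $B$ only where $\varrho\le C\eps$. Claim~1 and~\eqref{eq:control} give
\begin{equation}\label{eq:sym}
\int_{\Omega\triangle B}\varrho+\int_{\Omega\triangle B'}\varrho\le C\delta^2,\qquad|\Omega\triangle B|+|\Omega\triangle B'|\le C\delta .
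\end{equation}
Define $W=(u-\Phi_+)/\delta$ and $F=(\nabla u-q_X)\one_\Omega/\delta$. Both are bounded in $L^2$, and $W-(u-\phi_+)/\delta\to0$ in $L^2$ because $\eps\le\delta^2$. Moreover,
\begin{equation}\label{eq:gradW}
\nabla W=F+\frac1\delta\,q_X(\one_\Omega-\one_{B'})+O(\eps/\delta)\one_{B'} .
\end{equation}

\emph{Claim 2.} $W\to w\one_B$ in $L^2(\R^d)$ for some $w\in H^1(B)$, and $F\to\one_B\nabla w$ weakly in $L^2$. Also $\int_{B_r}(1-\theta)=o(\delta^2)$ for every $r<1$.

By~\eqref{eq:sym} and~\eqref{eq:gradW}, $W$ is bounded in $W^{1,1}(\R^d)$. We show that $W^2$ is bounded there too. Since $|q_X|\le C|X|$, it suffices to prove
\[
\int_{\Omega\triangle B'}|u-\Phi_+|\,|X|\le C\delta^2 .
\]
On $B'\setminus\Omega$ the integrand is at most $C(\varrho+\eps)$, and~\eqref{eq:sym} applies. The set $B\setminus B'$ has volume $O(\eps)$, so it contributes at most $C\eps^{1/2}\delta$ by the Cauchy--Schwarz inequality. The rest of the domain lies in $\Omega\setminus B$, and on it $\Phi_+=0$. Outside $B$ the field $(1-|x|)X$ has divergence $|X|$ and length at most $\varrho$, and it vanishes on $\partial B$. Hence
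\[
\int_{|x|>1}u|X|\le\int_{\Omega\setminus B}\varrho|\nabla u|\le\int_{\Omega\setminus B}\bigl(C\varrho+|\nabla u-q_X|^2\bigr)\le C\delta^2 .
\]

By Sobolev's inequality, $W$ is therefore bounded in $L^{2d/(d-1)}$. It is precompact in $L^1_{\rm loc}$, and outside $B$ it vanishes except on a set whose volume tends to zero. So it converges in $L^2(\R^d)$ to a function $w\one_B$. By~\eqref{eq:holes} and~\eqref{eq:gradW}, $F-\nabla W\to0$ in $L^1(B_r)$ for each $r<1$. Since also $|\Omega\setminus B|\to0$, the weak limit of $F$ is $\one_B\nabla w$, and $w\in H^1(B)$. Finally, $(u-\phi_+)/\delta$ converges in $L^2$, so the volume of the set in~\eqref{eq:holes} is $o(\delta^2)$.

\emph{Claim 3.} $\sup_{r<1}\liminf\delta^{-2}\int_{B_r}\cP\ge\int_B|\nabla w|^2$.

Let $Y$ be a smooth vector field with compact support in $B_r$. Pointwise,
\[
\delta^{-2}\cP\ge\theta|F|_a^2\ge2\theta\,aq_Y\cdot F-b_Y .
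\]
We have $\theta\to1$ in $L^2(B)$ and $F-\nabla W\to0$ in $L^1(B_r)$. So~\eqref{eq:flux} shows that the integral of the right side tends to $2\int Y\cdot\nabla w-\int|Y|^2$. Take the supremum over $Y$.

\emph{Claim 4.} $\liminf\delta^{-2}I\ge(d-1)\int_{\partial B}w^2$.

Let $h$ be smooth on $\partial B$, and let $0\le\zeta\le1$ be a smooth function supported in $(r_0,2)$ with $\zeta(1)=1$. Put $Y=\zeta(|x|)h(\hat x)X/|X|^2$, so that $Y\cdot x=-h$ on $\partial B$. Then
\[
\int Y\cdot\nabla W\to-\int_Bw\dv Y=\int_BY\cdot\nabla w+\int_{\partial B}wh .
\]
By~\eqref{eq:gradW} and Claim~2, it follows that $\delta^{-1}\int Y\cdot q_X(\one_\Omega-\one_{B'})\to\int_{\partial B}wh$.

In this integral we replace $\one_\Omega-\one_{B'}$ by $f=\theta-\one_B$, at a cost of $O(\delta^2)$ by~\eqref{eq:control}. We then replace $q_X$ by $X$. The difference is $\eps\sum_iX_i\nabla_x[\chi_{e_i}(x/\eps)]$, and $\eps$ times the total variation of $f$ is $O(\delta^2)$ by~\eqref{eq:control}. So an integration by parts shows that this also costs $O(\delta^2)$. Thus
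\[
\frac1\delta\int\zeta hf\to\int_{\partial B}wh .
\]
For $|x|>r_0$ we have $|f|\le1$, and $f$ and $1-|X|^2$ both have the sign of $|x|-1$. Hence
\[
\frac{\zeta hf}\delta-\frac{f(1-|X|^2)}{\delta^2}\le\frac1{\delta^2}\Bigl(\delta|h|-\bigl|1-|X|^2\bigr|\Bigr)_+\one_{\{(|x|-1)h>0\}} .
\]
By~\eqref{eq:slope}, the integral of the right side over $\{|x|>r_0\}$ tends to $\int_{\partial B}h^2/(4(d-1))$. The ball $B_{r_0}$ contributes $o(\delta^2)$ to $I$, by Claim~2. Therefore
\[
\liminf\delta^{-2}I\ge\int_{\partial B}\Bigl(wh-\frac{h^2}{4(d-1)}\Bigr),
\]
and the supremum over $h$ gives the claim.

To finish, let $\eps/\delta^2\to\sigma\in[0,1]$ and $I/\delta^2\to I_0$. Then $\int_Bw^2=1-\sigma$. By Lemma~\ref{lem:compact}, $w$ is orthogonal to $\phi$ and to every $\partial_i\phi$. Claim~3 and Proposition~\ref{prop:sort} concern disjoint regions, so together they give
\[
\liminf\delta^{-2}\int\cP\ge\int_B|\nabla w|^2+\sigma(2K-\bar\beta)|\partial B| .
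\]
By~\eqref{eq:IZ} and Claim~2, $\limsup Z/\delta^2\le CI_0$. Divide~\eqref{eq:master} by $\delta^2$ and pass to the limit. The terms containing $2K-\bar\beta$ cancel, and we obtain
\[
\int_B\bigl(|\nabla w|^2-j^2w^2\bigr)+(1-Cc_1)I_0\le-\eta'\sigma .
\]
Suppose $Cc_1<1$. By Claim~4, the left side is at least $\cQ(w)-Cc_1(d-1)\int_{\partial B}w^2$. If $c_1$ is small, then Lemma~\ref{lem:hessian} and the trace inequality bound this below by $c(1-\sigma)$. So $c(1-\sigma)+\eta'\sigma\le0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $|U|=|B|$ put $D=\lambda_\eps(U)-j^2(1-2\bar\beta\eps)$. Proposition~\ref{prop:lower} implies that for each $\eta>0$ there is $s_\eta>0$ such that
\[
D\ge c_1\cA(U)^2-\eta\eps\qquad\text{whenever }\eps\le s_\eta\text{ and }D\le s_\eta ,
\]
since otherwise the counterexamples would form a sequence that violates the proposition.

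Now let $\eps\le\min(s_1,s_\eta)$ and $D>s_\eta$. If $D\le s_1$, then $c_1\cA(U)^2\le D+\eps\le2D$. If $D>s_1$, then $D\ge s_1\cA(U)^2/4$, because $\cA\le2$. So with $c_2=\min(c_1/2,s_1/4)$ we have
\[
D\ge c_2\cA(U)^2-o(\eps)
\]
uniformly in $U$. Together with Proposition~\ref{prop:upper}, this gives $\inf_UD=o(\eps)$, which is part~(1). Subtracting this infimum from $D$ and undoing the scaling gives part~(2).
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The proof uses compactness and gives no rate for the remainders in Theorem~\ref{thm:all}. In particular, it does not decide whether the expansion proposed in~\cite{Feldman} continues with a term $A_2m^{-2/d}$. Part~(2) shows that optimal sets approach the ball strictly faster than the square-root rate, but the true order of their asymmetry remains open.

The assumption $d\ge2$ reflects a real difference from the one-dimensional setting of~\cite{O}. The boundary of an interval consists of two points, whose positions in the period cell are tied to each other by the length. A large sphere equidistributes in the cell. This is what allows the construction in Section~\ref{sec:upper} to come arbitrarily close to the mean of the best offsets while meeting any prescribed volume.

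\end{document}
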